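\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}\newcommand{\bG}{\mathbf{G}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}\newcommand{\bP}{\mathbf{P}}\newcommand{\bR}{\mathbf{R}}
\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}\newcommand{\bx}{\mathbf{x}}\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}\newcommand{\bk}{\mathbf{k}}

\title{Norm Bounds for Polynomial Random Matrices\\ via Deterministic Replacement}
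\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tulsiani and Wu bound the Schatten moments of a multilinear polynomial random matrix by the norms of a few deterministic matrices of partial derivatives. Their proof combines decoupling with repeated use of the matrix Rosenthal inequality.

We give a short, self-contained proof that needs neither tool. We show that replacing a random variable by a fixed $3\times 3$ matrix can only increase the moment. Once every variable is replaced, what remains is a direct sum of pieces of the derivative matrices, and the bound can be read off. The argument also gives smaller constants and allows unbounded variables.
\end{abstract}

\section{Introduction}

Let $x_1,\dots,x_n$ be independent, centered real random variables. The norm of a linear combination $\bC_1x_1+\dots+\bC_nx_n$ of fixed matrices is controlled by the standard matrix concentration inequalities \cite{Tro15}. Spectral algorithms and Sum-of-Squares lower bounds often lead instead to matrices
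\[
\bF(\bx)~=~\sum_{S\subseteq[n]}\bC_S\cdot\prod_{i\in S}x_i
\]
in which monomials of higher degree appear. The graph matrices of \cite{AMP21} are a typical example.

\paragraph{Moments and derivative matrices.}
A tail bound for the spectral norm of $\bF$ follows by Markov's inequality from a bound on the Schatten moment $\E\norm{\bF}_p^p$. Rajendran and Tulsiani \cite{RT23} used matrix Efron--Stein inequalities \cite{PMT16} to estimate this moment through matrices of partial derivatives. Their argument is short for Rademacher variables and considerably harder for other distributions. The main theorem of Tulsiani and Wu \cite[Theorem 1.1]{TW24} gives a single bound for all bounded variables. It involves the matrices $\bF_{a,b,c}$ obtained by stacking derivatives $a$ times vertically, $b$ times horizontally and $c$ times diagonally. This is the theorem we reprove. (Their second theorem, for non-multilinear Gaussian polynomials, is a separate consequence of a Poincar\'e inequality and is not treated here.)

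\paragraph{Iterating linear inequalities.}
The proof in \cite{TW24} first decouples a polynomial of degree $d$, making it linear in each of $d$ independent vectors. It then applies the matrix Rosenthal inequality to one vector at a time. Such iteration goes back to Haagerup and Pisier \cite{HP93}, and was developed independently of \cite{TW24} by Bandeira, Lucca, Nizi\'c-Nikolac and van Handel \cite{BLNvH24}. It is the simplest earlier route to the theorem that we know. Much of its work is inside the Rosenthal inequality, which is derived from a matrix Burkholder--Davis--Gundy inequality and a further moment bound for positive semidefinite sums \cite{MJCFT14,Tro26}.

\paragraph{Deterministic models.}
Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW26} study Gaussian series through operators on Fock space that reproduce their moments exactly. The three nonzero entries of our replacement matrix are likewise modeled on creation, annihilation and number operators \cite{Mey93}. Our model only dominates the moment, but it does so through the ordinary trace of a finite matrix, so no dimensional factor is lost. In degree one it resembles the bordered matrices used to encode noncommutative square functions, as in \cite{JOW18}.

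\paragraph{One-variable inequalities.}
The plan of proving an inequality for one variable and then applying it to each variable in turn comes from Bonami's proof of hypercontractivity \cite{Bon70} and from Lindeberg replacement for polynomials \cite{MOO10}. Our one-variable step sums scalar inequalities over two eigenbases, as in the proof of Klein's inequality \cite{Car10}. It includes a variant of the mean value trace inequalities of \cite{MJCFT14,PMT16}. Lemma~\ref{taylor} below also follows from its scalar case and a recent trace inequality of Kumar and Meka \cite{KM26}; we give a short direct proof instead. None of these results is used as a black box.

\subsection*{Methods and results: an overview of the proof}

Fix a real $p\ge4$, and suppose that $\E x=0$, $\E x^2\le1$ and $\E|x|^p\le L^p$. With $\alpha=2\sqrt p$ and $\beta=pL$, we show that all symmetric matrices $\bA,\bB$ satisfy
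\begin{equation}\label{key}
\E\norm{\bA+x\bB}_p^p~\le~
\norm{\begin{bmatrix}\bA&\alpha\bB&0\\ \alpha\bB&0&0\\ 0&0&\beta\bB\end{bmatrix}}_p^p .
\end{equation}
The proof compares both sides with one second-order expansion around $\bA$.

Two features of \eqref{key} do the rest. There is no constant in front, so it can be used $n$ times without loss. Also, the matrix on the right is linear in $(\bA,\bB)$, so it is again a multilinear polynomial in the remaining variables. After $n$ steps we have one deterministic matrix $\widehat\bF$ with $\E\norm{\bF}_p^p\le\norm{\widehat\bF}_p^p$.

The three copies of $\bB$ in \eqref{key} lie in a new row, in a new column, and on the diagonal. These are exactly the three ways of stacking a derivative. Sorting the blocks of $\widehat\bF$ by how often each choice was made gives the following bound, in the notation of Section~\ref{prelims}.

\begin{theorem}[Restatement of Theorem~\ref{main}]\label{intro}
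Let $t\ge1$ be real. Let $x_1,\dots,x_n$ be independent, with $\E x_i=0$, $\E x_i^2\le1$ and $\E|x_i|^{4t}\le L^{4t}$. If $\bF$ is a permutation symmetric, homogeneous multilinear polynomial random matrix of degree $d\ge1$, then
\[
\E\norm{\bF-\E\bF}_{4t}^{4t}~\le~\sum_{a+b+c=d}(4dt)^{4dt}\cdot L^{4ct}\norm{\bF_{a,b,c}}_{4t}^{4t}.
\]
\end{theorem}

The theorem of \cite{TW24} is this inequality with $48dt$ in place of $4dt$, for $t\ge2$ and i.i.d.\ variables with $\E x_i^2=1$ and $|x_i|\le L$. It is therefore contained in Theorem~\ref{intro}. The whole proof is in Sections~\ref{replacement} and~\ref{multilinear}. Section~\ref{applications} illustrates how to use $\widehat\bF$ directly.

\section{Preliminaries and Notation}\label{prelims}

All matrices are real. We write $[n]=\{1,\dots,n\}$ and $x_S=\prod_{i\in S}x_i$.

\paragraph{Matrix norms.}
The Schatten norm $\norm{\bM}_p$ is the $\ell_p$ norm of the singular values of $\bM$. It is unchanged by permuting rows or columns or by adding zero ones, and it does not increase on passing to a submatrix. Its $p$-th power is additive over direct sums. For symmetric $\bM$, functions such as $|\bM|^r$ are defined spectrally, with $|\bM|^0$ the identity.

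\paragraph{Polynomial random matrices.}
Let $\mathcal T_n^d$ be the set of tuples in $[n]^d$ with distinct entries. A homogeneous multilinear polynomial random matrix of degree $d$ has the form
\[
\bF(\bx)=\sum_{\bi\in\mathcal T_n^d}\bA_{\bi}\cdot x_{i_1}\cdots x_{i_d},\qquad \bA_{\bi}\in\R^{d_1\times d_2}.
\]
It is \emph{permutation symmetric} if $\bA_{\bi}$ does not depend on the order of $\bi$. In that case $\bF=\sum_{|S|=d}\bC_Sx_S$, where $\bC_S=d!\,\bA_{\bi}$ for any ordering $\bi$ of $S$. We set $\bA_{\bi}=0$ when $\bi$ has a repeated entry.

\paragraph{Partial derivatives.}
Let $a,b,c\ge0$ be integers with sum $d$. The matrix $\bF_{a,b,c}$ has block rows indexed by $(\bi,\bk)\in[n]^a\times[n]^c$, block columns indexed by $(\bj,\bk')\in[n]^b\times[n]^c$, and blocks
\begin{equation}\label{flat}
\bF_{a,b,c}\big[(\bi,\bk),(\bj,\bk')\big]~=~\mathbf 1_{\{\bk=\bk'\}}\cdot\bA_{(\bi,\bj,\bk)} .
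\end{equation}
Up to the order of rows and columns, this is the stacked derivative matrix of \cite{TW24}.

\begin{remark}
We use the normalization in the proofs of \cite{TW24}, where the decoupled polynomial is differentiated. Differentiating $\bF$ itself multiplies \eqref{flat} by $d!$, which only enlarges the upper bound. Theorem~\ref{intro} thus holds under either convention.
\end{remark}

\paragraph{Non-symmetric matrices.}
The dilation $\mathcal H(\bC)=\left[\begin{smallmatrix}0&\bC\\ \bC^\T&0\end{smallmatrix}\right]$ is symmetric and linear in $\bC$. It satisfies
\begin{equation}\label{dilation}
\norm{\mathcal H(\bC)}_p^p=2\norm{\bC}_p^p,\qquad
\mathcal H(\bC)\otimes\bW=\mathcal H(\bC\otimes\bW)\quad\text{for symmetric }\bW .
\end{equation}

\paragraph{Two eigenbases.}
Let $\bH,\bA$ be symmetric, with orthonormal eigenbases $\bH u_i=\lambda_iu_i$ and $\bA v_j=\mu_jv_j$. For symmetric $\bY,\bZ$, write $Y_{ij}=u_i^\T\bY v_j$ and $Z_{ij}=u_i^\T\bZ v_j$. For any functions $f,g$, expanding $f(\bH)$ and $g(\bA)$ gives
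\begin{equation}\label{mixed}
\sum_{i,j}f(\lambda_i)\,g(\mu_j)\,Y_{ij}Z_{ij}~=~\tr\big(f(\bH)\,\bY\,g(\bA)\,\bZ\big).
\end{equation}
In this notation the entries of the identity matrix are $w_{ij}=u_i^\T v_j$.

\section{Replacement Inequalities}\label{replacement}

We begin with a deterministic expansion of $\norm{\bA+\bY}_p^p$.

\begin{lemma}[Second-Order Expansion]\label{taylor}
For real $p\ge4$ and symmetric matrices $\bA,\bY$,
\[
\norm{\bA+\bY}_p^p~\le~\norm{\bA}_p^p+p\tr\big(\bA|\bA|^{p-2}\bY\big)+2p^2\tr\big(|\bA|^{p-2}\bY^2\big)+p^p\norm{\bY}_p^p .
\]
\end{lemma}

\begin{proof}
Put $\bH=\bA+\bY$ and $Q(\bM)=\tr(|\bM|^{p-2}\bY^2)$. We use the notation of \eqref{mixed}, in which $Y_{ij}=(\lambda_i-\mu_j)w_{ij}$. Taylor's theorem for $|\cdot|^p$ gives
\[
|\lambda_i|^p\le|\mu_j|^p+p\,\mu_j|\mu_j|^{p-2}(\lambda_i-\mu_j)+\tfrac{p^2}{2}\big(|\lambda_i|^{p-2}+|\mu_j|^{p-2}\big)(\lambda_i-\mu_j)^2 .
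\]
Multiplying by $w_{ij}^2$ and summing with \eqref{mixed}, we get
\[
\norm{\bH}_p^p\le\norm{\bA}_p^p+p\tr\big(\bA|\bA|^{p-2}\bY\big)+\tfrac{p^2}{2}\big(Q(\bH)+Q(\bA)\big).
\]
So it suffices to prove
\begin{equation}\label{stable}
Q(\bH)~\le~3\,Q(\bA)+p^{p-2}\norm{\bY}_p^p .
\end{equation}

Integrating the derivative of $|\cdot|^{p-2}$ and using the convexity of $|\cdot|^{p-3}$ shows that
\[
\big||\lambda|^{p-2}-|\mu|^{p-2}\big|\le\tfrac p2\big(|\lambda|^{p-3}+|\mu|^{p-3}\big)|\lambda-\mu| .
\]
Take $\bZ=\bY^2$. By \eqref{mixed} and this estimate,
\begin{align}
Q(\bH)-Q(\bA)&=\sum_{i,j}\big(|\lambda_i|^{p-2}-|\mu_j|^{p-2}\big)w_{ij}Z_{ij}
~\le~\frac p2\sum_{i,j}\big(|\lambda_i|^{p-3}+|\mu_j|^{p-3}\big)|Y_{ij}Z_{ij}|\notag\\
&\le\frac14\sum_{\bM\in\{\bH,\bA\}}\Big(Q(\bM)+p^2\tr\big(|\bM|^{p-4}\bY^4\big)\Big),\label{difference}
\end{align}
where the last step is the AM--GM inequality $2p|s|^{p-3}|yz|\le|s|^{p-2}y^2+p^2|s|^{p-4}z^2$, summed with \eqref{mixed}.

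Finally, all real $s,y$ satisfy
\[
p^2|s|^{p-4}y^4\le|s|^{p-2}y^2+p^{p-2}|y|^p ,
\]
since the first term on the right suffices when $p|y|\le|s|$ and the second suffices otherwise. Apply this to each eigenvalue $s$ of $\bM$ and each eigenvalue $y$ of $\bY$, and sum with the squared inner products of their eigenvectors as weights. By \eqref{mixed} for the pair $\bM,\bY$,
\[
p^2\tr\big(|\bM|^{p-4}\bY^4\big)\le Q(\bM)+p^{p-2}\norm{\bY}_p^p .
\]
Hence \eqref{difference} is at most $\frac12\big(Q(\bH)+Q(\bA)+p^{p-2}\norm{\bY}_p^p\big)$, which rearranges to \eqref{stable}.
\end{proof}

The stand-ins for the constant $1$ and for a random variable $x$ are
\[
\bP=\begin{bmatrix}1&0&0\\0&0&0\\0&0&0\end{bmatrix},\qquad
\bX=\begin{bmatrix}0&\alpha&0\\ \alpha&0&0\\0&0&\beta\end{bmatrix},\qquad\text{where }\alpha=2\sqrt p,\quad\beta=pL .
\]

\begin{lemma}[Replacing One Variable]\label{one}
Let $p\ge4$, and suppose $\E x=0$, $\E x^2\le1$ and $\E|x|^p\le L^p$. For fixed symmetric matrices $\bA,\bB$,
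\[
\E\norm{\bA+x\bB}_p^p~\le~\norm{\bA\otimes\bP+\bB\otimes\bX}_p^p .
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{taylor} with $\bY=x\bB$. The linear term has mean zero, so
\begin{equation}\label{upper}
\E\norm{\bA+x\bB}_p^p\le\norm{\bA}_p^p+2p^2\tr\big(|\bA|^{p-2}\bB^2\big)+\norm{\beta\bB}_p^p .
\end{equation}
After reordering rows and columns, $\bA\otimes\bP+\bB\otimes\bX$ is the direct sum of $\bM=\left[\begin{smallmatrix}\bA&\alpha\bB\\ \alpha\bB&0\end{smallmatrix}\right]$ and $\beta\bB$. The summand $\beta\bB$ accounts for the last term of \eqref{upper}. To bound $\bM$ from below, test it on the orthonormal vectors $z_j=(v_j,0)$, where $\bA v_j=\mu_jv_j$. Jensen's inequality gives $z_j^\T|\bM|^pz_j\ge(z_j^\T\bM^2z_j)^{p/2}$, and therefore
\[
\norm{\bM}_p^p~\ge~\sum_j\big(\mu_j^2+4p\,v_j^\T\bB^2v_j\big)^{p/2}
~\ge~\sum_j\big(|\mu_j|^p+2p^2|\mu_j|^{p-2}\,v_j^\T\bB^2v_j\big).
\]
The second inequality is the tangent line bound for the convex function $r\mapsto r^{p/2}$. The right side equals the first two terms of \eqref{upper}.
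\end{proof}

\section{Multilinear Polynomial Random Matrices}\label{multilinear}

We now replace all the variables. For $S\subseteq[n]$, let $\bX_S$ be the $n$-fold Kronecker product whose $i$-th factor is $\bX$ for $i\in S$ and $\bP$ for $i\notin S$. The \emph{model} of $\bF=\sum_S\bC_Sx_S$ is the deterministic matrix
\[
\widehat\bF~=~\sum_{S\subseteq[n]}\bC_S\otimes\bX_S .
\]

\begin{theorem}[Replacing All Variables]\label{model}
Let $p\ge4$, and let $x_1,\dots,x_n$ be independent, with $\E x_i=0$, $\E x_i^2\le1$ and $\E|x_i|^p\le L^p$. Every multilinear polynomial random matrix $\bF$ satisfies $\E\norm{\bF}_p^p\le\norm{\widehat\bF}_p^p$.
\end{theorem}

\begin{proof}
By \eqref{dilation}, dilating the coefficients doubles both sides, so we may assume that each $\bC_S$ is symmetric. Let $\bF^{(k)}$ be obtained by making the replacement in the first $k$ coordinates only, so that $\bF^{(0)}=\bF$ and $\bF^{(n)}=\widehat\bF$. By multilinearity,
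\[
\bF^{(k-1)}=\bA+x_k\bB\qquad\text{and}\qquad\bF^{(k)}=\bA\otimes\bP+\bB\otimes\bX ,
\]
where $\bA,\bB$ are symmetric and depend only on $x_{k+1},\dots,x_n$. Conditioning on these variables and applying Lemma~\ref{one} gives $\E\norm{\bF^{(k-1)}}_p^p\le\E\norm{\bF^{(k)}}_p^p$ for each $k\in[n]$.
\end{proof}

It remains to look at the blocks of $\widehat\bF$. In the standard basis $e_0,e_1,e_2$ of $\R^3$,
\[
\bP=e_0e_0^\T,\qquad\bX=\alpha\,e_1e_0^\T+\alpha\,e_0e_1^\T+\beta\,e_2e_2^\T .
\]
For disjoint $I,K\subseteq[n]$, let $e_{I,K}$ be the basis vector of $(\R^3)^{\otimes n}$ with factor $e_1$ on $I$, $e_2$ on $K$, and $e_0$ elsewhere. Choosing one of the three terms of $\bX$ at each position of $S$ yields
\begin{equation}\label{expand}
\bX_S=\sum_{S=I\sqcup J\sqcup K}\alpha^{|I|+|J|}\beta^{|K|}\;e_{I,K}\,e_{J,K}^\T .
\end{equation}

\begin{theorem}[Homogeneous Multilinear Bound]\label{main}
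Let $t\ge1$ be real. Let $x_1,\dots,x_n$ be independent, with $\E x_i=0$, $\E x_i^2\le1$ and $\E|x_i|^{4t}\le L^{4t}$. If $\bF$ is a permutation symmetric, homogeneous multilinear polynomial random matrix of degree $d\ge1$, then
\begin{align*}
\E\norm{\bF-\E\bF}_{4t}^{4t}
&~\le~\sum_{a+b+c=d}\Big(d!\,(4\sqrt t)^{a+b}(4tL)^c\Big)^{4t}\norm{\bF_{a,b,c}}_{4t}^{4t}\\
&~\le~\sum_{a+b+c=d}(4dt)^{4dt}\cdot L^{4ct}\norm{\bF_{a,b,c}}_{4t}^{4t}.
\end{align*}
\end{theorem}

\begin{proof}
Note that $\E\bF=0$. Take $p=4t$, so that $\alpha=4\sqrt t$ and $\beta=4tL$. By \eqref{expand},
\[
\widehat\bF=\sum_{a+b+c=d}\alpha^{a+b}\beta^c\,\bG_{a,b,c},\qquad
\bG_{a,b,c}=\sum_{I,J,K}\bC_{I\cup J\cup K}\otimes e_{I,K}\,e_{J,K}^\T ,
\]
where $I,J,K$ range over disjoint sets of sizes $a,b,c$.

Since $a+b+c=d$, the sizes of $I,K$ determine the triple $(a,b,c)$, and so do the sizes of $J,K$. Different matrices $\bG_{a,b,c}$ therefore occupy disjoint rows and disjoint columns, and their sum is a direct sum. Next, list each of $I,J,K$ in increasing order and compare with \eqref{flat}. Apart from zero rows and columns, $\bG_{a,b,c}$ is a submatrix of $d!\,\bF_{a,b,c}$. Theorem~\ref{model} now gives
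\[
\E\norm{\bF}_p^p~\le~\sum_{a+b+c=d}\big(\alpha^{a+b}\beta^c\big)^p\norm{\bG_{a,b,c}}_p^p
~\le~\sum_{a+b+c=d}\big(d!\,\alpha^{a+b}\beta^c\big)^p\norm{\bF_{a,b,c}}_p^p .
\]
This is the first inequality. The second follows from $d!\le d^d$ and $\sqrt t\le t$.
\end{proof}

\begin{remark}
For $d=1$, the first inequality is a matrix Rosenthal inequality with constants of order $\sqrt p$ and $p$, the orders obtained by Junge and Zeng \cite{JZ13}. The linear inequality is thus a special case of the proof, rather than an input to it.
\end{remark}

The non-homogeneous bound of \cite{TW24} follows in the same way as it does there.

\begin{corollary}[Multilinear Bound]
Let $t$ and $x_1,\dots,x_n$ be as in Theorem~\ref{main}. Let $\bF$ be multilinear of degree $D$, with permutation symmetric homogeneous parts $\bF^{=d}$. Then
\[
\E\norm{\bF-\E\bF}_{4t}^{4t}~\le~D^{4t}\sum_{d=1}^D(4dt)^{4dt}\sum_{a+b+c=d}L^{4ct}\norm{\bF^{=d}_{a,b,c}}_{4t}^{4t}.
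\]
\end{corollary}

\begin{proof}
The triangle inequality gives $\norm{\bF-\E\bF}_{4t}^{4t}\le D^{4t}\sum_{d=1}^D\norm{\bF^{=d}}_{4t}^{4t}$. Apply Theorem~\ref{main} to each term.
\end{proof}

\section{Applications}\label{applications}

\subsection{Graph Matrices}

Theorem~\ref{model} can be applied without first symmetrizing the coefficients. As an example, we recover the known separator bound for dense and sparse graph matrices \cite{AMP21,JPRTX21,RT23}.

A \emph{shape} $\tau$ is a simple graph with $k$ vertices and an edge set $E$ of size $d$, together with ordered vertex sets $U,V$. We assume that every isolated vertex lies in $U\cup V$. Let the variables $x_e$ be indexed by the unordered pairs in $[N]$ and satisfy the hypotheses of Theorem~\ref{model} with $L\ge1$. The graph matrix of $\tau$ is
\[
\bM_\tau=\sum_\psi e_{\psi(U)}\,e_{\psi(V)}^\T\cdot x_{\psi(E)} ,
\]
where $\psi$ ranges over the injections of the vertices of $\tau$ into $[N]$. A \emph{separator} is a vertex set $S$ meeting every path from $U$ to $V$, and $m(S)$ denotes the number of edges inside $S$.

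\begin{theorem}
For $p\ge4$,
\[
\big(\E\norm{\bM_\tau}_p^p\big)^{1/p}~\le~k!\,(6\sqrt p)^d\,N^{k/p}\cdot\max_{S\text{ separator}}(\sqrt p\,L)^{m(S)}N^{(k-|S|)/2}.
\]
\end{theorem}

\begin{proof}
By \eqref{expand}, the model of $\bM_\tau$ is the sum, over the $3^d$ partitions $E=I\sqcup J\sqcup K$, of
\[
\alpha^{d-|K|}\beta^{|K|}\sum_\psi\big(e_{\psi(U)}\otimes e_{\psi(I),\psi(K)}\big)\big(e_{\psi(V)}\otimes e_{\psi(J),\psi(K)}\big)^\T .
\]
Fix a partition. Let $U'$ be $U$ together with the endpoints of $I\cup K$, and let $V'$ be $V$ together with the endpoints of $J\cup K$. These two sets cover the vertices, and every edge lies inside one of them. Hence $S=U'\cap V'$ is a separator. It contains all edges of $K$, so $\alpha^{d-|K|}\beta^{|K|}\le(2\sqrt p)^d(\sqrt p\,L)^{m(S)}$.

The sum over $\psi$ factors as $\bR_1\bW\bR_2^\T$. Here $\bW$ has a $1$ in position $(\psi|_{U'},\psi|_{V'})$ for each $\psi$, and zeros elsewhere. The matrix $\bR_1$ sends the basis vector of an injection $\phi:U'\to[N]$ to $e_{\phi(U)}\otimes e_{\phi(I),\phi(K)}$, and $\bR_2$ is defined likewise for $V'$. This image determines the set $\phi(U')$, so at most $k!$ injections share it. Thus $\bR_1$, and similarly $\bR_2$, has operator norm at most $\sqrt{k!}$.

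Grouping by $\psi|_S$ makes $\bW$ a direct sum of at most $N^{|S|}$ blocks, each with at most $N^{k-|S|}$ ones. Bounding each block by its Frobenius norm gives $\norm{\bW}_p\le N^{k/p}N^{(k-|S|)/2}$. The triangle inequality and Theorem~\ref{model} complete the proof.
\end{proof}

\end{document}
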